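\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\A}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Ad}{\mathrm{Ad}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\e}{\varepsilon}

\title{A Short Proof of the Longo--Xu Dichotomy\\ for Conformal Nets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\A$ be a split conformal net on $S^1$ whose irreducible sectors all
have finite index. Longo and Xu proved that $\A$ is completely rational
unless it has uncountably many irreducible sectors. We give a short proof
which uses no orbifold and no product of sectors. Gluing two unitaries
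supplied by the split property yields a representation of $\A$. If there
are only countably many sectors, its decomposition gives a normal
conditional expectation from the dual $2$-interval algebra onto a
$1$-interval algebra. Any such faithful expectation forces strong
additivity, by a scaling argument, and then finiteness of the $\mu$-index.
The same argument reproves that a finite $\mu$-index implies strong
additivity.
\end{abstract}

\section{Introduction}

This paper is about the passage from the sectors of a conformal net to the
structure of its local algebras. The basic result in this direction is the
dichotomy of Longo and Xu \cite{LX}, and our purpose is to prove it by
simpler means. We begin with the notions involved. Conformal nets are always
local, irreducible and diffeomorphism covariant.

\medskip
{\it Complete rationality.}
Remove four points from $S^1$ and call the resulting intervals $L,J,R,G$, in
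counterclockwise order. Throughout the paper we write
\begin{equation}\label{four}
E=J\cup G,\qquad E'=L\cup R,\qquad \hat\A(E)=\A(E')' .
\end{equation}
The $\mu$-index $\mu_\A$ is the index of $\A(E)\subset\hat\A(E)$. Following
Kawahigashi, Longo and M\"uger \cite{KLM}, one calls $\A$ \emph{completely
rational} if it is split and strongly additive and $\mu_\A<\infty$. They
showed that such a net has finitely many irreducible sectors, all of finite
index.

\medskip
{\it The dichotomy.}
Longo and Xu found a strong converse \cite[Th.~4.9]{LX}: \emph{if $\A$ is
split and all its irreducible sectors have finite index, then either $\A$ is
completely rational or it has uncountably many irreducible sectors.} This is
Theorem \ref{dichotomy} below, with the same hypotheses and conclusion. (The
split property is now known to be automatic \cite{MTW}.)

The proof in \cite{LX} transfers the hypotheses from $\A$ to $\A\otimes\A$,
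and from there to the orbifold $(\A\otimes\A)^{\rm flip}$ by means of
$\alpha$-induction, braiding and Frobenius reciprocity. The index of a
twisted sector of the orbifold then bounds $\mu_\A$. Strong additivity needs
a second argument. It combines the covariance of the twisted sector, the
equivalence of local and global intertwiners \cite{GL}, and simple
subfactors. Recent work such as \cite{MS} still refers to \cite{LX} for the
result, and we know of no other proof.

\medskip
{\it A conditional expectation.}
We use none of the tools just listed. The proof turns on one condition:
\begin{center}
$(*)$\quad there is a faithful normal conditional expectation of
$\hat\A(E)$ onto $\A(J)$.
\end{center}
In Section \ref{sec:rep} we construct, for any split conformal net, a
representation that is the identity on $\A(J)$ and maps $\A(J')$ into
$\A(E')$. If it is a direct sum of sectors of finite index, $(*)$ follows at
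once. In Section \ref{sec:add} we derive strong additivity from $(*)$ by
scaling. In Section \ref{sec:dich} we derive $\mu_\A<\infty$ from Takesaki's
theorem. Apart from the first consequences of the axioms, we rely only on
direct integrals and on two classical facts about conditional expectations,
all stated in Section \ref{sec:nets}.

\medskip
{\it Related work.}
Our representation is modelled on the Hilbert space of an annulus, studied by
Bartels, Douglas and Henriques for strongly additive nets
\cite[Sect.~3.2]{BDH}, and Lemma \ref{glue} is a two-interval version of
their extension lemma for sectors \cite[Sect.~1]{BDH}. For completely
rational nets the same object occurs as the canonical endomorphism of
\cite{KLM}, and as a product of two solitons in \cite[Cor.~4.12]{LX}. The
device of composing two diffeomorphisms with the split isomorphism is taken
from \cite{LX}; see also \cite{HT} for a recent use of such maps without
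strong additivity. The scaling argument is an instance of Mautner's
phenomenon \cite{M}. Dilations were used for related purposes by Roberts
\cite{R} and by Guido and Longo \cite{GL}. Lemma \ref{dil} is close in spirit
to the results of Carpi and Weiner on nonsmooth vector fields \cite{CW},
although it needs no stress-energy tensor. The finite index criterion in the
last step is due to Longo \cite{L}, and Weiner \cite{W} has applied it to the
$2$-interval inclusion.

The paper \cite{LX} also contains an index theorem and a study of the twisted
sectors of cyclic orbifolds. We do not treat those results.

\section{Conformal nets on $S^1$}\label{sec:nets}

An \emph{interval} is a nonempty, nondense, connected open subset $I$ of
$S^1$, and $I'$ is the interior of its complement. Diffeomorphisms are smooth
and orientation preserving, and $\Diff(I)$ consists of those fixing $I'$
pointwise. A \emph{conformal net} assigns to each interval $I$ a von Neumann
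algebra $\A(I)$ on a Hilbert space $\cH$, subject to the following axioms.
\begin{itemize}
\item[{\bf A.}] {\it Isotony and locality.} $\A(I)$ increases with $I$, and
the algebras of disjoint intervals commute.
\item[{\bf B.}] {\it Covariance.} $\cH$ carries a strongly continuous
projective unitary representation $U$ of $\Diff(S^1)$. The automorphisms
$\alpha_g=\Ad U(g)$ of $B(\cH)$ satisfy $\alpha_g(\A(I))=\A(gI)$, and
$\alpha_g$ is the identity on $\A(I')$ when $g\in\Diff(I)$.
\item[{\bf C.}] {\it Vacuum.} On the M\"obius group, $U$ is a unitary
representation with positive energy. Its invariant vectors are the multiples
of a unit vector $\Omega$, which is cyclic for $\bigvee_I\A(I)$.
\end{itemize}
We write $\omega$ for the vector state of $\Omega$ on $B(\cH)$. For an open
set $O\subset S^1$, the algebra $\A(O)$ is generated by the $\A(I)$ with
$I\subset O$.

The following consequences are standard \cite{BGL,FJ,GL}. The vector $\Omega$
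is cyclic and separating for each $\A(I)$ (Reeh--Schlieder). Each $\A(I)$ is
a factor with commutant $\A(I')$ (Haag duality). If $I$ is a union of
intervals $I_j$, then $\A(I)=\bigvee_j\A(I_j)$ (additivity). In particular
\[
\A(I)\vee\A(I')=B(\cH),\qquad U(g)\in\A(I)\ \text{ for } g\in\Diff(I).
\]

The net is \emph{strongly additive} if $\A(I\smallsetminus\{p\})=\A(I)$
whenever $p\in I$. It is \emph{split} if, for intervals $I_1,I_2$ with
disjoint closures, $a\otimes b\mapsto ab$ extends to an isomorphism of the
von Neumann tensor product $\A(I_1)\otimes\A(I_2)$ onto
$\A(I_1)\vee\A(I_2)$. Equivalently, there is a type I factor between
$\A(I_1)$ and $\A(I_2')$. Since $\Omega$ is cyclic and separating for this
factor, $\cH$ is then separable.

From now on $\A$ is a split conformal net. Any two configurations
(\ref{four}) differ by a diffeomorphism, so neither $\mu_\A$ nor the validity
of $(*)$ depends on the four points.

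\subsection{Representations}

A \emph{representation} $\pi$ of $\A$ is a family of unital normal
representations $\pi_I$ of the algebras $\A(I)$ on one Hilbert space,
compatible with inclusions of intervals. A \emph{sector} is a unitary
equivalence class of representations. The \emph{index} $d(\pi)^2$ is the
index of the subfactor
\[
\pi_I(\A(I))\subset\pi_{I'}(\A(I'))' .
\]
It is the same for all $I$. Indeed, by additivity, $\pi_P(U(g))$ implements
$\alpha_g$ in the representation $\pi$ whenever $g\in\Diff(P)$, and products
of such diffeomorphisms carry any interval to any other.

The next lemma is a general fact about direct integrals, from
\cite[App.~C]{KLM}. Its proof is recalled in Appendix \ref{app}.

\begin{lemma}\label{sum}
If $\A$ has at most countably many irreducible sectors, then every
representation of $\A$ on a separable Hilbert space is a direct sum of
irreducible ones.
\end{lemma}

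\subsection{Conditional expectations}

By an \emph{expectation} we always mean a faithful normal conditional
expectation. A subfactor of finite index is, by definition, the range of an
expectation. We need two facts about an inclusion of von Neumann algebras
$N\subset M\subset B(\cH)$.
\begin{itemize}
\item[{\bf E1.}] Let $\varphi$ be a faithful normal state of $M$. There is a
$\varphi$-preserving expectation of $M$ onto $N$ if and only if the modular
group of $\varphi$ leaves $N$ globally invariant \cite{T}.
\item[{\bf E2.}] If $N'\cap M=\mathbb C$ and there are expectations
$\e:M\to N$ and $\e':N'\to M'$, then $[M:N]<\infty$ \cite{H,K,L}.
\end{itemize}
The reason for E2 is that the index of $\e$ is $\e^{-1}(1)$, where
$\e^{-1}:N'\to M'$ is the dual operator valued weight \cite{K}. For an
irreducible inclusion, all faithful normal semifinite operator valued weights
are proportional \cite{H}, so $\e^{-1}$ is a finite multiple of $\e'$.

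\section{The annulus representation}\label{sec:rep}

We first show that a representation can be specified on two intervals.

\begin{lemma}\label{glue}
Let $I_1,I_2$ be intervals covering $S^1$, and let $\pi_1,\pi_2$ be unital
normal representations of $\A(I_1),\A(I_2)$ on the same Hilbert space.
Suppose that, for every interval $P$:
\begin{itemize}
\item[$(a)$] if $P\subset I_1\cap I_2$, then $\pi_1=\pi_2$ on $\A(P)$;
\item[$(b)$] if $P\subset I_1$ and $P'\subset I_2$, then $\pi_1(\A(P))$
commutes with $\pi_2(\A(P'))$.
\end{itemize}
Then there is a representation $\pi$ of $\A$ with $\pi_{I_1}=\pi_1$ and
$\pi_{I_2}=\pi_2$.
\end{lemma}

\begin{proof}
Given an interval $K$, we construct a normal representation $\pi_K$ of
$\A(K)$ that agrees with $\pi_i$ on the algebra of each interval in
$K\cap I_i$, for $i=1,2$. By additivity this property determines $\pi_K$, so
the $\pi_K$ will be compatible with inclusions.

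The hypotheses are symmetric, so we may assume that $K'$ meets $I_1$. Choose
a diffeomorphism $g$ with compact support in $I_1$ that stretches a piece of
$K'$ over the compact arc $S^1\smallsetminus I_2\subset I_1$. Then
$gK\subset I_2$. Let $P$ be an interval with $\bar P\subset I_1$ containing
this arc and the support of $g$. With $u=U(g)\in\A(P)$, put
\[
\pi_K(a)=\pi_1(u)^*\,\pi_2(uau^*)\,\pi_1(u),\qquad a\in\A(K).
\]
Let $a\in\A(K_0)$ for an interval $K_0\subset K$. If $K_0\subset I_1$, then
$gK_0\subset I_1\cap I_2$, and $(a)$ gives $\pi_K(a)=\pi_1(a)$. If
$K_0\subset P'$, then $uau^*=a$, and $(b)$ gives $\pi_K(a)=\pi_2(a)$. Since
$I_2=(I_1\cap I_2)\cup P'$, these two cases, together with $(a)$ and
additivity, give $\pi_K(a)=\pi_2(a)$ whenever $K_0\subset I_2$.
\end{proof}

\begin{proposition}\label{annulus}
There is a representation $\sigma$ of $\A$ on $\cH$ such that
\[
\sigma_J=\id,\qquad \sigma_{J'}(\A(J'))\subset\A(L)\vee\A(R).
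\]
\end{proposition}

\begin{proof}
Let $I_1=J'$, and obtain $I_2$ by extending $J$ a little into $L$ and into
$R$. Then $I_1\cap I_2$ has two components $O_L\subset L$ and
$O_R\subset R$, and each $I_i$ has $O_L$ at one end and $O_R$ at the other.
For $i=1,2$ choose diffeomorphisms $l_i,r_i$ of $S^1$ that shrink $I_i$
towards its two ends. Precisely, we require that
\[
l_i=\id\ \text{on } O_L,\qquad r_i=\id\ \text{on } O_R,
\]
that $l_iI_i$ and $r_iI_i$ be subintervals of $I_i$ with disjoint closures,
and that $l_1I_1=L$, $r_1I_1=R$.

By the split property, $a\otimes b\mapsto\alpha_{l_i}(a)\alpha_{r_i}(b)$ is
an isomorphism of $\A(I_i)\otimes\A(I_i)$ onto $\A(l_iI_i)\vee\A(r_iI_i)$.
Both algebras have cyclic and separating vectors, so the isomorphism is
spatial. Thus there are unitaries $V_i:\cH\otimes\cH\to\cH$ with
\[
V_i(a\otimes b)V_i^*=\alpha_{l_i}(a)\,\alpha_{r_i}(b),\qquad a,b\in\A(I_i).
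\]
Now use each unitary on the \emph{other} interval:
\[
\pi_1(a)=V_2^*aV_2\quad(a\in\A(I_1)),\qquad
\pi_2(a)=V_1^*aV_1\quad(a\in\A(I_2)).
\]
Both maps send $a\in\A(O_L)$ to $a\otimes1$ and $a\in\A(O_R)$ to
$1\otimes a$. This is condition $(a)$ of Lemma \ref{glue}.

Next let $P\subset I_1$ and $P'\subset I_2$. Then $P'$ has one endpoint in
$\bar O_L$ and the other in $\bar O_R$. The map $l_2$ fixes the first, and
$l_2I_2$ does not contain the second, so $l_2P'\subset P'$. Likewise
$r_2P'\subset P'$. Hence $V_2(\A(P')\otimes\A(P'))V_2^*\subset\A(P')$. Taking
commutants gives the first of the inclusions
\begin{equation}\label{loc}
\pi_1(\A(P))\subset\A(P)\otimes\A(P),\qquad
\pi_2(\A(P'))\subset\A(P')\otimes\A(P'),
\end{equation}
and the second follows in the same way from $l_1P,\,r_1P\subset P$. This
proves $(b)$.

Let $\pi$ be the representation given by Lemma \ref{glue}, and put
$\sigma=V_1\pi(\cdot)V_1^*$. It is the identity on $\A(I_2)\supset\A(J)$. By
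(\ref{loc}) with $P=I_1=J'$,
\[
\sigma_{J'}(\A(J'))\subset V_1(\A(I_1)\otimes\A(I_1))V_1^*=\A(L)\vee\A(R).
\qedhere
\]
\end{proof}

The hypotheses on the sectors of $\A$ enter only through the next statement.

\begin{corollary}\label{exp}
If $\A$ has at most countably many irreducible sectors, all of finite index,
then $(*)$ holds.
\end{corollary}

\begin{proof}
By Lemma \ref{sum}, $\sigma$ is a finite or countable direct sum of
representations $\rho_n$ of finite index. Let $v_n$ be isometries
intertwining $\rho_n$ with $\sigma$, with $\sum_nv_nv_n^*=1$, and choose
expectations
\[
\e_n:\rho_{n,J'}(\A(J'))'\to\rho_{n,J}(\A(J)).
\]
By Proposition \ref{annulus}, every $x\in\hat\A(E)$ commutes with
$\sigma_{J'}(\A(J'))$, so $v_n^*xv_n$ is in the domain of $\e_n$. Also
$\rho_{n,J}$ is injective, as $\A(J)$ is a factor. Choose numbers $c_n>0$
with sum $1$ and put
\[
\e(x)=\sum_n c_n\,\rho_{n,J}^{-1}\big(\e_n(v_n^*xv_n)\big)\in\A(J).
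\]
This map is unital, positive and normal. It is an $\A(J)$-bimodule map
because $av_n=v_n\rho_{n,J}(a)$ for $a\in\A(J)$. If $\e(x^*x)=0$, then
$xv_n=0$ for all $n$, so $x=0$.
\end{proof}

\section{An expectation implies strong additivity}\label{sec:add}

Identify $S^1$ with $\mathbb R\cup\{\infty\}$, and write
$\delta_\lambda(s)=\lambda s$ for $\lambda>0$. A \emph{dilation at $p$} is a
map $m\delta_\lambda m^{-1}$, where $m$ is a M\"obius transformation with
$m(0)=p$.

\begin{lemma}\label{dil}
Let $F\subset S^1$ consist of three points. If $g\in\Diff(S^1)$ coincides
near each $p\in F$ with a dilation at $p$, then
$U(g)\in\A(S^1\smallsetminus F)$.
\end{lemma}

\begin{proof}
The diffeomorphisms $g$ with $U(g)\in\A(S^1\smallsetminus F)$ form a group
$\Gamma$. It contains every $g$ that is the identity near $F$, since such a
$g$ is a product of diffeomorphisms supported in the components of
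$S^1\smallsetminus F$. So it is enough to find an element of $\Gamma$ that is
a prescribed dilation near one point $p\in F$ and the identity near the other
two. By M\"obius covariance we may assume that $p=0$ and that the dilation is
some $\delta_\lambda$.

Choose $c>0$ with $[-c,c]\cap F=\{0\}$. Let $g_\tau$ be the flow of a vector
field that is supported in $(-c,c)$ and equals $s\,\frac{d}{ds}$ near $0$.
Then $g_\tau=\delta_{e^\tau}$ near $0$, and we claim that $g_\tau\in\Gamma$.
As $\Gamma$ is a group, we may take $\tau$ so small that $u=U(g_\tau)$ has
$\omega(u)\neq0$. Put
\[
u_n=\alpha_{\delta_{1/n}}(u)\in\A(-c/n,c/n).
\]
Up to a phase this is $U(\delta_{1/n}\,g_\tau\,\delta_n)$. The diffeomorphism
$\delta_{1/n}\,g_\tau\,\delta_n$ agrees with $g_\tau$ near $F$, so
$uu_n^*\in\A(S^1\smallsetminus F)$.

By locality and additivity, any weak limit point of $(u_n)$ commutes with
$\A(-\infty,0)\vee\A(0,\infty)=B(\cH)$, and is therefore a scalar. Since
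$\omega(u_n)=\omega(u)$, we get $u_n\to\omega(u)1$ weakly. Hence
$\overline{\omega(u)}\,u=\lim_n uu_n^*$ belongs to
$\A(S^1\smallsetminus F)$, and so does $u$.
\end{proof}

\begin{proposition}\label{add}
If $(*)$ holds, then $\A$ is strongly additive.
\end{proposition}

\begin{proof}
Take $L=(-1,0)$, $J=(0,\infty)$, $R=(-\infty,-2)$, and let
$\e:\hat\A(E)\to\A(J)$ be an expectation. Let $x\in B(\cH)$ commute with
$\A(L)$, $\A(J)$ and $\A(R)$. We show that $x$ commutes with $\A(-1,1)$, by
moving the point $0$.

For $0\le t\le1$ put $x_t=\alpha_{h_t}(x)$, where $h_t\in\Diff((-1,\infty))$
satisfies $h_t(s)=s+t$ near $s=0$. The choice of $h_t$ does not matter: two
choices differ on the right by an element of $\Diff(L)\,\Diff(J)$, and such
an element fixes $x$. One choice is the flow of a vector field that has
compact support in $(-1,\infty)$ and equals $\frac{d}{ds}$ near $[0,1]$.
Hence $x_t\to x$ strongly as $t\to0$.

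The operator $x_t$ commutes with $\A(-1,t)$, $\A(t,\infty)$ and $\A(R)$. In
particular $x_t\in\hat\A(E)$, and we may define
\[
z_t=\e\big((x_t-x)^*(x_t-x)\big)\in\A(J).
\]
Since $\e$ is normal,
\begin{equation}\label{zero}
\lim_{t\to0}\omega(z_t)=0 .
\end{equation}
Both $x$ and $x_1$ commute with $\A(0,1)$ and $\A(1,\infty)$, and so does
$z_1$, because $\e$ is an $\A(J)$-bimodule map. By locality $z_1$ also
commutes with $\A(-\infty,0)$. Thus
\begin{equation}\label{three}
z_1\in\A(S^1\smallsetminus\{0,1,\infty\})' .
\end{equation}

Fix $0<t<1$, and choose a diffeomorphism $k$ with compact support in $J$ such
that $k(s)=s+t-1$ near $s=1$. Then $U(k)\in\A(J)$, so $\alpha_k$ fixes $x$
and commutes with $\e$. Moreover $kh_1$ is an admissible choice of $h_t$, so
$\alpha_k(x_1)=x_t$. Therefore $z_t=\alpha_k(z_1)$.

On the other hand, $\delta_t^{-1}k$ is the map $s\mapsto s/t$ near $0$ and
$\infty$, and the map $s\mapsto1+(s-1)/t$ near $1$. By Lemma \ref{dil} and
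(\ref{three}), $U(\delta_t^{-1}k)$ commutes with $z_1$. We conclude that
\[
z_t=\alpha_k(z_1)=\alpha_{\delta_t}(z_1),\qquad\text{so}\qquad
\omega(z_t)=\omega(z_1).
\]
Now (\ref{zero}) gives $\omega(z_1)=0$. As $\omega\circ\e$ is faithful,
$x=x_1$, and so $x$ commutes with $\A(-1,1)$.

We have proved that $\A(-1,1)\subset\A(L)\vee\A(J)\vee\A(R)$. The right-hand
side is contained in $\A(G'\smallsetminus\{0\})$, so additivity gives
$\A(G'\smallsetminus\{0\})=\A(G')$. By covariance the same holds for every
interval and every point in it.
\end{proof}

\section{The dichotomy}\label{sec:dich}

\begin{proposition}\label{mu}
If $(*)$ holds, then $\A$ is completely rational.
\end{proposition}

\begin{proof}
By Proposition \ref{add}, $\A$ is strongly additive, and it remains to prove
that $\mu_\A<\infty$. Strong additivity and Haag duality give
\begin{equation}\label{relcomm}
\A(J)'\cap\hat\A(E)=\big(\A(L)\vee\A(J)\vee\A(R)\big)'=\A(G).
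\end{equation}
Since $\A(G)$ is a factor, it follows that
$\A(E)'\cap\hat\A(E)=\mathbb C$.

Let $\e:\hat\A(E)\to\A(J)$ be an expectation. By E1, the modular group of
$\omega\circ\e$ preserves $\A(J)$. It then preserves the relative commutant
(\ref{relcomm}), and hence $\A(J)\vee\A(G)=\A(E)$. By E1 again, there is an
expectation $\hat\A(E)\to\A(E)$. A diffeomorphism exchanging $E$ and $E'$
carries it to an expectation of $\hat\A(E')=\A(E)'$ onto
$\A(E')=\hat\A(E)'$. Now E2 gives $\mu_\A<\infty$.
\end{proof}

\begin{theorem}[Longo--Xu]\label{dichotomy}
Let $\A$ be a split conformal net all of whose irreducible sectors have
finite index. Then one of the following holds:
\begin{itemize}
\item[$(a)$] $\A$ is completely rational;
\item[$(b)$] the set of irreducible sectors of $\A$ is uncountable.
\end{itemize}
\end{theorem}

\begin{proof}
If $(b)$ fails, Corollary \ref{exp} gives $(*)$, and Proposition \ref{mu}
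gives $(a)$.
\end{proof}

\section{Some consequences}

\subsection{A finite $\mu$-index implies strong additivity}

The implication $(ii)\Rightarrow(i)$ below is \cite[Th.~5.3]{LX}. Our proof
shows that the existence of an expectation is already enough.

\begin{corollary}\label{equiv}
For a split conformal net $\A$, the following are equivalent:
\begin{itemize}
\item[$(i)$] $\A$ is completely rational;
\item[$(ii)$] $\mu_\A<\infty$;
\item[$(iii)$] there is an expectation of $\hat\A(E)$ onto $\A(E)$.
\end{itemize}
\end{corollary}

\begin{proof}
Clearly $(i)\Rightarrow(ii)\Rightarrow(iii)$. Given $(iii)$, compose the
expectation with $\id\otimes\omega:\A(E)\cong\A(J)\otimes\A(G)\to\A(J)$. This
gives $(*)$, and Proposition \ref{mu} gives $(i)$.
\end{proof}

\subsection{Rationality and the global index}

Here we use the main theorem of \cite{KLM}: a completely rational net has
finitely many irreducible sectors $\rho_i$, they satisfy
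$\sum_id(\rho_i)^2=\mu_\A$, and their braiding is nondegenerate. It shows
that the alternatives in Theorem \ref{dichotomy} exclude each other. As in
\cite[Sect.~7]{LX}, it also yields the following.

\begin{corollary}
For every split conformal net, $\mu_\A=\sum_id(\rho_i)^2$ in $[1,\infty]$,
where $\rho_i$ runs over the irreducible sectors. The sum is finite exactly
when $\A$ is completely rational, and then the braiding is nondegenerate.
\end{corollary}

\begin{proof}
The completely rational case is \cite{KLM}. Otherwise $\mu_\A=\infty$ by
Corollary \ref{equiv}. By Theorem \ref{dichotomy} the sum then has an
infinite term or uncountably many terms, each at least $1$.
\end{proof}

\appendix
\section{Decomposition into irreducible sectors}\label{app}

We recall the argument of \cite[App.~C]{KLM}, to make clear that it does not
involve strong additivity.

\begin{proof}[Proof of Lemma \ref{sum}]
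Let $\pi$ act on a separable Hilbert space. Enumerate the pairs of intervals
$(P_j,Q_j)$ with rational endpoints and $\bar P_j\subset Q_j$, and choose
type I factors $\A(P_j)\subset N_j\subset\A(Q_j)$. By additivity, each
$\A(I)$ is generated by the $N_j$ with $Q_j\subset I$. Let $\cK_j$ be the
norm closed ideal of $N_j$ generated by its minimal projections, a copy of
the compact operators on a separable Hilbert space. The algebras
$\pi_{Q_j}(\cK_j)$ generate a separable $C^*$-algebra $\mathfrak A$ with the
same commutant as $\pi$. Write its identity representation as a direct
integral of irreducible representations $\theta_\lambda$ over a standard
measure space \cite[8.5.2]{Dix}.

For almost every $\lambda$, each $\theta_\lambda\circ\pi_{Q_j}$ is
nondegenerate on $\cK_j$, and so extends uniquely to a normal representation
of $N_j$. If $Q_i\subset P_j$, then $\cK_i\cK_j\subset\cK_j$, so the
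extension to $N_j$ restricts to the extension to $N_i$. It follows that, for
$I\subset P_j$, the restriction of the $j$-th extension to $\A(I)$ does not
depend on $j$. These restrictions form an irreducible representation of $\A$,
which determines $\theta_\lambda$.

By hypothesis, then, almost all the $\theta_\lambda$ lie in countably many
unitary equivalence classes. Each class is a Borel set of representations,
and the direct integral over the corresponding set of $\lambda$ is a multiple
of one irreducible representation \cite[Ch.~3 and 8.1.7]{Dix}. So the
identity representation of $\mathfrak A$, and with it $\pi$, is a direct sum
of irreducible representations.
\end{proof}

\end{document}
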